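\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{{\rm\bf R}}
\newcommand{\Hd}{\mathcal H_d}
\newcommand{\Ld}{\mathcal L_d}
\newcommand{\Ln}{\mathcal L_{d'}}
\newcommand{\Md}{\mathcal M_d}
\newcommand{\oM}{\overline{\mathcal M}_d}
\newcommand{\uM}{\underline{\mathcal M}_d}

\begin{document}
\title{A Short Proof of the Asymptotics of Best-Packing on Rectifiable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Borodachov, Hardin, and Saff on best-packing of $N$ points in a compact rectifiable set. It covers the limit formula for the best-packing distance, the failure of that formula when the upper Minkowski content exceeds the Hausdorff measure, and the uniform limit distribution of optimal configurations.

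No Riesz energy is used. Flat sets are handled by one averaging inequality. The formula and its failure then both follow from an elementary comparison between the growth of the packing number and the growth of the volume of a neighborhood when a set is enlarged.
\end{abstract}
\maketitle

\section{Preliminaries.}

The best-packing problem asks how far apart one can keep $N$ points that are confined to a given compact set. Exact answers are rare, even on the sphere, but for large $N$ the problem is governed by the density of sphere packings in Euclidean space. Borodachov, Hardin, and Saff \cite{BHS07} made this precise for rectifiable sets. In this note we prove their theorem in full by a direct argument.

\subsection{Best-packing problem.}
Throughout, $1\leq d\leq d'$ are integers. For a set $\omega_N\subset\R^{d'}$ of $N\geq 2$ points, let $\delta(\omega_N)$ be the least distance between two of them. The \emph{best-packing distance} of an infinite compact set $A\subset\R^{d'}$ is
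$$
\delta_N(A):=\max\{\delta(\omega_N):\ \omega_N\subset A,\ \#\omega_N=N\},
$$
and configurations attaining the maximum are called \emph{best-packing}. As in \cite{BHS07}, we write
$$
\underline g_{\infty,d}(A):=\liminf_{N\to\infty}\delta_N(A)N^{1/d},\qquad
\overline g_{\infty,d}(A):=\limsup_{N\to\infty}\delta_N(A)N^{1/d},
$$
and $g_{\infty,d}(A)$ for their common value when they agree.

Let $\Ld$ be Lebesgue measure in $\R^d$, let $\beta_d$ be the volume of the unit ball (with $\beta_0=1$), and let $Q_a:=[-a,a]^d$. The \emph{largest sphere packing density} $\Delta_d$ is the supremum of
$$
\lim_{a\to\infty}(2a)^{-d}\,\Ld\Bigl(Q_a\cap\bigcup_{B\in\mathcal P}B\Bigr)
$$
over all families $\mathcal P$ of non-overlapping unit balls in $\R^d$ for which this limit exists. We put
$$
C_{\infty,d}:=2(\Delta_d/\beta_d)^{1/d}.
$$

\subsection{Earlier proofs.}
For Jordan measurable subsets of $\R^d$ the asymptotics of best-packing go back to Kolmogorov and Tikhomirov \cite[Theorem IX]{KT59}. For rectifiable sets, the limit formula is obtained in \cite{BHS07} by letting $s\to\infty$ in the asymptotics of the minimal Riesz $s$-energy \cite{HS05,BHS08}, so that proof rests on the whole of the energy theorem. The failure of the formula for sets of large Minkowski content is shown there by a separate construction, which joins two packings with different separations.

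The closest work to ours is that of Cohn and Salmon \cite{CS21}. They derive the limit formula without energy, as a case of a theorem on general ``packing bound functions''. Their argument passes from cubes to compact subsets of $\R^d$ and then to rectifiable sets. An exceptional part of the set is discarded by means of Vitali's covering lemma and a stability estimate analogous to \cite[Lemma 8.6.9]{BHS19}. Related schemes for other short-range problems are developed in \cite{HSV20,ARVW}. We keep the plan common to these works, which is to approximate a rectifiable set from inside by nearly flat pieces. The simplifications, and the sources of the individual ideas, are described at the end of Section~2.

\subsection{Notation and definitions.}
A set is \emph{$r$-separated} if any two of its points are at distance at least $r$. For a bounded set $E$, the \emph{packing number} $P(E,r)$ is the largest cardinality of an $r$-separated subset of $E$, and $E(\rho)$ is the open $\rho$-neighborhood of $E$. We write
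$$
\underline p(E):=\liminf_{r\to0^+}r^dP(E,r),\qquad
\overline p(E):=\limsup_{r\to0^+}r^dP(E,r),
$$
and $p(E)$ for the limit when it exists. The \emph{lower} and \emph{upper Minkowski contents} $\uM(E)$ and $\oM(E)$ of $E\subset\R^{d'}$ are the lower and upper limits of
$$
\frac{\Ln(E(\rho))}{\beta_{d'-d}\,\rho^{d'-d}}\qquad\text{as }\rho\to0^+,
$$
and $\Md(E)$ is the limit when it exists.

Hausdorff measure $\Hd$ is normalized to agree with $\Ld$ on $\R^d$. A subset of $\R^{d'}$ is \emph{$d$-rectifiable} if it is a Lipschitz image of a bounded subset of $\R^d$. It is \emph{$(\Hd,d)$-rectifiable} if it has finite $\Hd$-measure and is covered, up to an $\Hd$-null set, by countably many $d$-rectifiable sets. We quote only the following two textbook facts. Neither concerns packing, and both are also behind the proof in \cite{BHS07}.

\smallskip
\noindent{\bf (F1)} \cite[Lemma 3.2.18]{Fed69}. \emph{Let $W\subset\R^{d'}$ be an $(\Hd,d)$-rectifiable Borel set and let $\lambda>1$. There are countably many compact sets $E_i\subset\R^d$ and maps $\psi_i:E_i\to W$ with
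$$
\lambda^{-1}|x-y|\leq|\psi_i(x)-\psi_i(y)|\leq\lambda|x-y|,\qquad x,y\in E_i,
$$
whose images are pairwise disjoint and cover $\Hd$-almost all of $W$.}

\smallskip
\noindent{\bf (F2)} \cite[Theorem 3.2.39]{Fed69}. \emph{If $F\subset\R^{d'}$ is closed and $d$-rectifiable, then $\Md(F)=\Hd(F)$.}

\smallskip
Finally, suppose that $0<\Hd(A)<\infty$. Configurations $\omega_N\subset A$ with $\#\omega_N=N$ are \emph{asymptotically uniformly distributed on $A$} if
$$
\lim_{N\to\infty}\frac{\#(\omega_N\cap B)}{N}=\frac{\Hd(B)}{\Hd(A)}
$$
for each $B\subset A$ whose boundary relative to $A$ is $\Hd$-null.

\section{Main results.}

The following statement contains \cite[Theorem 2.2]{BHS07}.

\begin{theorem}\label{main}
Let $A\subset\R^{d'}$ be an infinite compact $(\Hd,d)$-rectifiable set.
\begin{enumerate}
\item[(i)] If $\Md(A)=\Hd(A)$, then $g_{\infty,d}(A)$ exists and
$$
g_{\infty,d}(A)=C_{\infty,d}\,\Hd(A)^{1/d}.
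$$
\item[(ii)] If $\oM(A)>\Hd(A)$, then
$$
\overline g_{\infty,d}(A)>C_{\infty,d}\,\Hd(A)^{1/d}.
$$
\item[(iii)] If $\Md(A)=\Hd(A)>0$, then every sequence of $N$-point configurations $\omega_N\subset A$ with $\delta(\omega_N)/\delta_N(A)\to1$ is asymptotically uniformly distributed on $A$.
\end{enumerate}
\end{theorem}

By (F2), part (iii) applies to best-packing configurations on any compact $d$-rectifiable set with $\Hd(A)>0$, which is the case stated in \cite{BHS07}. The wider formulation costs nothing here. For asymptotically optimal sequences see also \cite{BHS08w}, and for the analogous statement about coverings see \cite{ARVW}.

Parts (i) and (ii) correspond to the two inequalities of the next proposition. It involves no limits and no regularity of the sets.

\begin{proposition}\label{compare}
For all bounded sets $K\subset A\subset\R^{d'}$ and all $r,\rho>0$,
\begin{equation}\label{up}
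P(A,r+4\rho)-P(K,r)\leq\frac{\Ln(A(\rho))-\Ln(K(\rho))}{\beta_{d'}\,\rho^{d'}},
\end{equation}
\begin{equation}\label{down}
P(A,r)-P(K,r)\geq\frac{\Ln(A(\rho))-\Ln(K(r+\rho))}{\beta_{d'}\,(r+\rho)^{d'}}.
\end{equation}
\end{proposition}

{\bf Remarks on the method.} Inequality (\ref{up}) is a single-scale form of the stability estimates in \cite[Lemma 8.6.9]{BHS19} and \cite[Section 2.2]{CS21}, proved without a covering lemma. Inequality (\ref{down}) uses the classical fact that a maximal packing is a covering, as does \cite[Lemma 3.4]{BHS07}. The point here is to grow the maximal packing out of an optimal packing of $K$. This replaces the two-packing construction of \cite{BHS07} and makes the proof of (ii) the mirror image of that of (i).

The inequality (\ref{avg}) below is the Bassalygo--Elias averaging argument of coding theory \cite{Bas65}. It is used in \cite[Section 2.1]{CS21} to bound packing numbers from below. We apply it twice, with the two sets interchanged. This gives both bounds for every compact subset of $\R^d$, with no subdivision into cubes.

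\section{Proofs.}

Set $c:=C_{\infty,d}^d=2^d\Delta_d/\beta_d$. We work with packing numbers, and return to $\delta_N=\delta_N(A)$, for an infinite compact set $A$, through the relations
\begin{equation}\label{inv}
\underline p(A)\leq\underline g_{\infty,d}(A)^d\leq\overline g_{\infty,d}(A)^d=\overline p(A),
\end{equation}
valid in $[0,\infty]$. To check them, note that $0<\delta_N\to0$ and that $P(A,\lambda\delta_N)<N\leq P(A,\delta_N)$ for every $\lambda>1$. Multiplying by $\delta_N^d$ and letting $N\to\infty$ and then $\lambda\to1$, we get $\underline p(A)\leq\underline g_{\infty,d}(A)^d$ and $\overline g_{\infty,d}(A)^d\leq\overline p(A)$. Conversely, $N=P(A,r)$ tends to infinity as $r\to0$ and satisfies $r^dP(A,r)\leq N\delta_N^d$. Hence $\overline p(A)\leq\overline g_{\infty,d}(A)^d$.

\medskip
{\bf Proof of Proposition \ref{compare}.}
Let $X\subset A$ be $(r+4\rho)$-separated. Move each point of $X\cap K(2\rho)$ by less than $2\rho$ to a point of $K$. The moved points are at mutual distances greater than $r$, so there are at most $P(K,r)$ of them. The open balls of radius $\rho$ about the other points of $X$ are disjoint and lie in $A(\rho)\setminus K(\rho)$. Comparing volumes gives (\ref{up}).

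Next take an $r$-separated set of $P(K,r)$ points in $K$, and add points of $A$ to it for as long as it can be kept $r$-separated. The set $Z$ of added points satisfies $\#Z\leq P(A,r)-P(K,r)$. When the process stops, $A\subset K(r)\cup Z(r)$, and so $A(\rho)\subset K(r+\rho)\cup Z(r+\rho)$. Comparing volumes gives (\ref{down}). \qed

\medskip
We now compute $p$ for flat sets and then estimate it for nearly flat ones.

\begin{lemma}\label{flat}
For every compact set $E\subset\R^d$ we have $p(E)=c\,\Ld(E)$.
\end{lemma}

{\bf Proof.}
For cubes this restates the definition of $\Delta_d$. Indeed, in any packing by unit balls, at most $P(Q_{a+1},2)$ balls meet $Q_a$, so $\Delta_d\leq\liminf_{a\to\infty}\beta_dP(Q_a,2)/(2a)^d$. On the other hand, repeating a largest $2$-separated subset of $Q_a$ with period $2a+2$ in each coordinate gives the centers of a packing, so $\beta_dP(Q_a,2)/(2a+2)^d\leq\Delta_d$. Thus $P(Q_a,2)/(2a)^d\to\Delta_d/\beta_d$ as $a\to\infty$. Since $P(Q_a,r)=P(Q_{2a/r},2)$, we obtain $p(Q_a)=c\,\Ld(Q_a)$ for every $a>0$.

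Now let $E,F\subset\R^d$ be nonempty compact sets, and let $X\subset E$ be an $r$-separated set of $P(E,r)$ points. A translate $F+y$ contains at most $P(F,r)$ points of $X$, and contains none unless $y$ lies in the difference set $E-F$. Therefore
\begin{equation}\label{avg}
P(E,r)\,\Ld(F)=\int_{\R^d}\#\bigl(X\cap(F+y)\bigr)\,dy\leq P(F,r)\,\Ld(E-F).
\end{equation}
Apply this to the pairs $(Q_a,E)$ and $(E,Q_a)$, multiply by $r^d$, and let $r\to0$. Both difference sets have measure $\Ld(E+Q_a)$, so
$$
c\,\Ld(E)\,\frac{\Ld(Q_a)}{\Ld(E+Q_a)}\leq\underline p(E)\leq\overline p(E)\leq c\,\Ld(E+Q_a).
$$
The left side tends to $c\,\Ld(E)$ as $a\to\infty$, because $E$ is bounded. The right side tends to $c\,\Ld(E)$ as $a\to0$, because $E$ is compact. \qed

\begin{lemma}\label{pieces}
Every $(\Hd,d)$-rectifiable Borel set $W\subset\R^{d'}$ contains compact sets $K_j$, possibly empty, such that $\Md(K_j)$ exists and, as $j\to\infty$,
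$$
\Md(K_j)\to\Hd(W),\qquad \underline p(K_j)\to c\,\Hd(W),\qquad \overline p(K_j)\to c\,\Hd(W).
$$
\end{lemma}

{\bf Proof.}
Apply (F1) with $\lambda=1+1/j$. Each piece $F=\psi_i(E_i)$ satisfies
$$
P(E_i,\lambda r)\leq P(F,r)\leq P(E_i,r/\lambda),\qquad
\lambda^{-d}\Hd(F)\leq\Ld(E_i)\leq\lambda^d\Hd(F).
$$
By (F2) and Lemma \ref{flat}, it follows that
\begin{equation}\label{piece}
\Md(F)=\Hd(F),\qquad
\lambda^{-2d}c\,\Hd(F)\leq\underline p(F)\leq\overline p(F)\leq\lambda^{2d}c\,\Hd(F).
\end{equation}
Let $K_j$ be a union of finitely many pieces with $\Hd(W\setminus K_j)<1/j$. The pieces are compact and disjoint, so for small $r$ both $P(\,\cdot\,,r)$ and the volume of the $r$-neighborhood are additive over them. Hence (\ref{piece}) also holds for $F=K_j$, and the lemma follows. \qed

\medskip
{\bf Proof of Theorem \ref{main}.}
Write $H:=\Hd(A)$ and $\kappa:=\beta_{d'-d}/\beta_{d'}$, and let $K_j$ be given by Lemma \ref{pieces} for $W=A$.

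\smallskip
(i) Since $K_j\subset A$, we have $\underline p(A)\geq cH$. Fix $t>0$. In (\ref{up}) take $K=K_j$ and $\rho=tr$, multiply by $r^d$, and let $r\to0$. This gives
$$
(1+4t)^{-d}\,\overline p(A)\leq\overline p(K_j)+\kappa t^{-d}\bigl(\Md(A)-\Md(K_j)\bigr).
$$
As $j\to\infty$ the right side tends to $cH$, because $\Md(A)=H$. Letting $t\to0$, we conclude that $p(A)=cH$. By (\ref{inv}), this proves (i).

\smallskip
(ii) Fix $t>0$ so small that $(1+t)^{d'-d}H<\oM(A)$. In (\ref{down}) take $K=K_j$ and $r=t\rho$, multiply by $r^d$, and let $\rho\to0$. This gives
$$
\overline p(A)\geq\underline p(K_j)+\frac{\kappa t^d}{(1+t)^{d'}}\bigl(\oM(A)-(1+t)^{d'-d}\Md(K_j)\bigr).
$$
Letting $j\to\infty$, we obtain
$$
\overline p(A)\geq cH+\frac{\kappa t^d}{(1+t)^{d'}}\bigl(\oM(A)-(1+t)^{d'-d}H\bigr)>cH.
$$
By (\ref{inv}), this proves (ii).

\smallskip
(iii) Put $r_N:=\delta(\omega_N)$. By (i) and its proof, both $Nr_N^d$ and $r_N^dP(A,r_N)$ tend to $cH>0$. Let $B\subset A$ have $\Hd$-null boundary relative to $A$, and let $K$ be a compact subset of $A\setminus\overline B$. For large $N$, every point of $K$ is at distance at least $r_N$ from $B$, so
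$$
\#(\omega_N\cap B)+P(K,r_N)\leq P(A,r_N).
$$
Multiplying by $r_N^d$ and letting $N\to\infty$, we get
$$
cH\,\limsup_{N\to\infty}\frac{\#(\omega_N\cap B)}{N}\leq cH-\underline p(K).
$$
By Lemma \ref{pieces} with $W=A\setminus\overline B$, the right side can be brought arbitrarily close to $c\,\Hd(\overline B)=c\,\Hd(B)$. Hence
$$
\limsup_{N\to\infty}\frac{\#(\omega_N\cap B)}{N}\leq\frac{\Hd(B)}{H}.
$$
The set $A\setminus B$ has the same relative boundary as $B$, and this bound applied to it gives the matching lower bound for $B$. \qed

\end{document}
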